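\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem*{qu*}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\let\eps\varepsilon

\title{The counting depth of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The counting depth of a graph is the least quantifier depth of a first-order sentence with counting quantifiers that defines it up to isomorphism. For the random graph $\cG(n,1/2)$ it was known to be either $3$ or $4$ with high probability. We prove that it is $3$. Equivalently, almost every graph is determined by the following data: for each vertex $x$, the number of neighbours and of non-neighbours of $x$ having each degree and each codegree with $x$. We also show that the answer depends on the density: for every sufficiently small constant $p$, the counting depth of $\cG(n,p)$ is $4$ with high probability.
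\end{abstract}

\section{Introduction}

How many nested quantifiers does it take to describe a typical graph? Consider first-order sentences about adjacency and equality in which we may use the \emph{counting quantifiers} ``there are at least $m$ vertices $x$ such that''. A sentence \emph{defines} a graph $G$ if the graphs satisfying it are exactly those isomorphic to $G$. The \emph{counting depth} $D_\#(G)$ is the least quantifier depth of a sentence defining $G$. This logic has the same distinguishing power as the Weisfeiler--Leman algorithms for graph isomorphism, with the number of variables corresponding to the dimension and the depth to the number of rounds \cite{IL,CFI}. The survey of Pikhurko and Verbitsky \cite{PV} gives further background.

We study $D_\#(G)$ for a random graph $G\in\cG(n,p)$. Babai, Erd\H os and Selkow \cite{BES} showed that two rounds of colour refinement separate all the vertices of $G\in\cG(n,1/2)$ with high probability (that is, with probability $1-o(1)$ as $n\to\infty$); see also Babai and Ku\v cera \cite{BK}. It follows that $D_\#(G)\le4$, a bound recorded in 2005 by Kim, Pikhurko, Spencer and Verbitsky \cite{KPSV}. Sentences of depth $2$ see only the degree sequence, so $D_\#(G)\ge3$. Pikhurko and Verbitsky \cite{PV} showed that depth $4$ is necessary when only two variables are allowed, and left the unrestricted value between $3$ and $4$. Refinement algorithms have since been analysed on sparse random graphs \cite{AKM,VZ}, and their round complexity on $\cG(n,1/2)$ was recently revisited by Rybicki, Verbitsky and Zhukovskii \cite{RVZ}. To our knowledge, neither bound on $D_\#$ had been improved.

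\bigskip\noindent{\em The uniform random graph:}
Our main result determines the counting depth of almost every graph.

\begin{theorem}\label{thm:depth}
Let $G\in\cG(n,1/2)$. With high probability $D_\#(G)=3$.
\end{theorem}

This is really a statement about reconstruction. Let $G$ have vertex set $V=[n]$ and adjacency matrix $A$. Write $d(y)$ for the degree of $y$, and $c(x,y)=(A^2)_{xy}$ for the number of common neighbours of $x$ and $y$. The \emph{profile} of $x$ is the multiset of triples
\[
\bigl(d(y),\,A_{xy},\,c(x,y)\bigr),\qquad y\in V.
\]
It carries the same information as the multiset of colours of the pairs $(x,y)$ after one round of the two-dimensional Weisfeiler--Leman algorithm. Sentences of depth $3$ see exactly the multiset of profiles, and we deduce Theorem~\ref{thm:depth} from the following.

\begin{theorem}\label{thm:profiles}
Let $G\in\cG(n,1/2)$. With high probability, there is no graph $H\ne G$ on $V$ in which every vertex has the same profile as it has in $G$.
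\end{theorem}

\bigskip\noindent{\em Smaller densities:}
One might expect the same answer for every constant $p$. This is not the case, and so any proof of Theorem~\ref{thm:profiles} has to be sensitive to the value of the edge probability.

\begin{theorem}\label{thm:small}
There exists $p_0>0$ such that the following holds. If $p\in(0,p_0)$ is fixed and $G\in\cG(n,p)$, then with high probability $D_\#(G)=4$.
\end{theorem}

We do not know where the change occurs, and our reconstruction argument gives no efficient algorithm.

\begin{qu*}
Is there a single constant $p_c\in(0,1/2)$ at which the typical value of $D_\#$ drops from $4$ to $3$? Can $\cG(n,1/2)$ be reconstructed from its profiles in polynomial time?
\end{qu*}

Section~\ref{sec:disc} explains the approach and collects the tools that we need. In Section~\ref{sec:main} we prove Theorems~\ref{thm:depth} and~\ref{thm:profiles} from a series of lemmas. The most substantial of these is proved in Section~\ref{sec:rows}. We prove Theorem~\ref{thm:small} in Section~\ref{sec:small}, and the remaining probabilistic estimates in Section~\ref{sec:props}.

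\section{Discussion and definitions}\label{sec:disc}

We first remove the logic from the problem, using a standard description of low-depth formulas.

\begin{lemma}\label{lem:logic}
A graph $G$ has $D_\#(G)\le3$ if and only if every graph with the same multiset of profiles is isomorphic to $G$.
\end{lemma}

\begin{proof}
A formula of depth $1$ can specify the triple $(d(y),A_{xy},c(x,y))$. Hence a formula of depth $2$ can specify the profile of $x$, and a sentence of depth $3$ can specify the multiset of profiles.

Conversely, the truth of a formula of depth $1$ in $x,y$ depends only on whether $x=y$, on $A_{xy}$, and on the number of vertices with each pattern of adjacencies to $x$ and $y$. These numbers are determined by $n$, $d(x)$, $d(y)$ and $c(x,y)$. The profile of $x$ determines $n$, $d(x)$ and the triple contributed by $x$ itself, so it determines the truth of every formula of depth $2$ in $x$. The multiset of profiles therefore determines the truth of every sentence of depth~$3$.
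\end{proof}

Call $W(x,y)=(A_{xy},c(x,y))$ the \emph{colour} of the pair $xy$, and write $W(x,S)$ for the multiset of colours $W(x,y)$ with $y\in S$. Let $D_k$ be the set of vertices of degree $k$; we call these sets the \emph{degree classes}. Knowing the profile of $x$ is the same as knowing $W(x,D_k)$ for every $k$.

Rebuilding a graph from colours that can be seen at both ends of a pair is a technique from shotgun assembly, used by Gaudio and Mossel \cite{GM} and by Johnston, Kronenberg, Roberts and Scott \cite{JKRS}. In those papers disjoint edges receive different colours. Here a typical pair of degree classes spans about $n$ pairs of vertices but only about $\sqrt n$ colours, so matching colours does not identify the edges. We argue indirectly, by comparing amounts of information.

The first step is to show that the profiles determine a large set of rows of $A$ up to $e^{o(n^2)}$ possibilities. Roughly speaking, if they did not, then each degree class would contribute so much new information that the profiles would contain more than $0.35n^2$ nats in total. The graph itself contains only $\binom n2\log2<0.347n^2$.

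The second step turns this into uniqueness. Suppose that $H\neq G$ has the same profiles, and hide the edges of $G$ between two small random sets $Y$ and $Z$. Any imbalance between the colours of $G$ and $H$ outside $Y\cup Z$ must be corrected inside $Y\cup Z$. A short description of $H$ would therefore let us guess many codegrees that depend on the hidden edges, which is very unlikely. We use this argument twice: once to show that $H$ is close to $G$, and once more, with a shorter description, to show that $H=G$.

We say that an object can be \emph{recovered from given data with $\ell$ bits of advice} if a decoder outputs it when given the data and a suitable binary string of length at most $\ell$. In each lemma the decoder is a single function, depending only on $n$ and the constants in the statement. It need not be efficient.

For a matrix $M$, we write $M[I,J]$ for the submatrix with rows $I$ and columns $J$. The \emph{off-diagonal rank} of a square matrix $M$ is the largest order of an invertible submatrix $M[I,J]$ with $I\cap J=\emptyset$. When a second graph $H$ on $V$ is present, we write $A'$ for its adjacency matrix and set $\Delta=A'-A$. We let $\Gamma$ be the graph of pairs $xy$ with $W_G(x,y)\ne W_H(x,y)$; note that $\Delta$ is supported on $\Gamma$. The \emph{weight} $|a|$ of a $0/1$ vector is its number of ones. Logarithms are natural, and $n$ is always large in terms of all the constants.

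\subsection{Useful facts}

We use Hoeffding's inequality and the local limit theorem for the binomial distribution in their usual forms. The first part of the next fact is the Erd\H os--Littlewood--Offord inequality \cite{Erd}, and the second is elementary.

\begin{fact}\label{fact:LO}
Let $a$ be uniform in $\{0,1\}^m$. A linear equation with $s\ge1$ non-zero coefficients is satisfied by $a$ with probability at most $s^{-1/2}$. A linear system of rank $r$ is satisfied by $a$ with probability at most $2^{-r}$.
\end{fact}

The next fact follows by considering the Schur complement.

\begin{fact}\label{fact:schur}
Let $y\notin I$ and $z\notin J$. If $M[I,J]$ is invertible and $M[I\cup\{y\},J\cup\{z\}]$ is not, then
\[
M_{yz}=M[y,J]\,M[I,J]^{-1}M[I,z].
\]
In particular, a symmetric matrix with zero diagonal and off-diagonal rank $t$ is determined by two sets $I,J$ of size $t$ and the rows indexed by $I\cup J$.
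\end{fact}

We also need an anticoncentration theorem of Rao and Yehudayoff.

\begin{theorem}[Theorem 2 in \cite{RY}]\label{thm:RY}
For all $\beta,\delta>0$ there exists $C$ such that the following holds. If $a$ is uniform in a subset of $\{\pm1\}^m$ of size $2^{\beta m}$, then all but $2^{(1-\beta+\delta)m}$ vectors $\xi\in\{\pm1\}^m$ satisfy $\max_k\bP(\ip{\xi}{a}=k)\le C/\sqrt m$.
\end{theorem}

We use it in the following form.

\begin{lemma}\label{lem:RY}
For every $\eps\in(0,1)$ there exists $C\ge1$ such that the following holds for large $m$. Let $\cA\subseteq\{0,1\}^m$ consist of at least $2^{(1-\eps)m}$ vectors of equal weight, and let $a$ be uniform in $\cA$. Then all but $2^{3\eps m}$ vectors $\xi\in\{0,1\}^m$ satisfy $\max_k\bP(\ip{\xi}{a}=k)\le C/\sqrt m$.
\end{lemma}

\begin{proof}
Since $\ip{2\xi-\mathbf 1}{2a-\mathbf 1}=4\ip{\xi}{a}-2|\xi|-2|a|+m$ and $|a|$ is constant, we may pass to $\pm1$ vectors. Let $C'\ge1$ be given by Theorem~\ref{thm:RY} with $\beta=1-\eps$ and $\delta=\eps$, and apply that theorem to a random subset of $\cA$ of size $2^{\beta m}$. A vector $\xi$ which exceeds the bound $2C'/\sqrt m$ for $\cA$ exceeds $C'/\sqrt m$ for the subset with probability at least $1/\sqrt m$. So there are at most $\sqrt m\,2^{2\eps m}$ such vectors.
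\end{proof}

\section{Reconstruction from profiles}\label{sec:main}

This section contains the proof of Theorem~\ref{thm:profiles}, with the longer lemmas deferred. The following routine properties are checked in Section~\ref{sec:typical}.

\begin{lemma}\label{lem:typical}
With high probability $G\in\cG(n,1/2)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every degree class has at most $3\sqrt n$ vertices.
\item All but $n^{0.3}$ values of $k$ satisfy $\bigl||D_k|-\E|D_k|\bigr|\le n^{0.4}$.
\item For every non-zero $u\in\{0,\pm1\}^V$, the vector $Au$ has at least $n/3$ non-zero entries. If $u$ has at least $n^{0.9}$ non-zero entries, then $Au$ has at most $11n/\log n$ zero entries.
\end{enumerate}
\end{lemma}

The next lemma is the first step described above, and is proved in Section~\ref{sec:rows}. It matters that the colours it uses involve no vertex of $R$.

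\begin{lemma}\label{lem:rows}
There exists $\eta_0>0$ such that, for every $\eps>0$, the following holds with high probability for $G\in\cG(n,1/2)$. For every union $B$ of degree classes with $|B|\le\eta_0n$ and every $R\subseteq B$, the matrix $A[B\setminus R,V]$ can be recovered with $\eps n^2$ bits of advice from the degrees, the sets $B$ and $R$, and the multisets $W(x,D_k)$ with $x\notin R$ and $D_k\cap B=\emptyset$.
\end{lemma}

We now make precise what it means to guess codegrees. Fix $\alpha,\eta>0$, and let $Q,Y,Z\subseteq V$ be disjoint. We call $(Y,Z)$ \emph{balanced} if $|Y|\le2\eta n$ and $\alpha\eta n/2\le|Z|\le2\eta n$. A \emph{guess} is a family of sets $L_{x,k}\subseteq\mathbb Z$, for $x\in Q$ and $k\in\mathbb Z$, each of size at most $7\eta\sqrt n$. A pair $(x,y)\in Q\times Y$ is a \emph{hit} if $c(x,y)\in L_{x,d(y)}$ in $G$. The guess is \emph{successful} if it has at least $\alpha\eta|Q|n/10$ hits.

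Let $G^-$ be $G$ with the edges between $Y$ and $Z$ deleted. Our next lemma, proved in Section~\ref{sec:guess}, says that it is hard to guess successfully from $G^-$.

\begin{lemma}\label{lem:guess}
For all $\alpha\in(0,1)$ and $K\ge1$ there exist $\eta\in(0,1/100]$ and $\beta\in(0,\alpha]$ such that the following holds. Fix disjoint sets $Q,Y,Z$ with $1\le|Q|\le\beta n$ and $(Y,Z)$ balanced. Fix also a rule assigning a collection of at most $2^{K\eta|Q|n}$ guesses to each possible $G^-$. For $G\in\cG(n,1/2)$, the probability that the collection contains a successful guess is at most $e^{-|Q|\sqrt n}$.
\end{lemma}

On the other hand, a second graph with the same profiles supplies a successful guess. Let $B$ be a union of degree classes containing $Q$ and $R=Y\cup Z$. For $x\in Q$ and $D_k\subseteq B$, let $L^H_{x,k}$ be the set of integers $c$ such that $(0,c)$ or $(1,c)$ occurs more often in $W_H(x,D_k\setminus R)$ than in $W_G(x,D_k\setminus R)$. For other $k$, let $L^H_{x,k}=\emptyset$. Given $Q$, $B$ and $R$, the family $L^H$ is determined by the rows of $A$ and $A'$ indexed by $B\setminus R$.

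\begin{lemma}\label{lem:sample}
Fix $\alpha\in(0,1)$ and $\eta\in(0,1/100]$. Suppose that each vertex has the same profile in $G$ and $H$, and that all degree classes have size at most $3\sqrt n$. Let $B$ be a union of degree classes, and let $Q_0\subseteq B$ be a non-empty set of vertices, each with at least $\alpha n$ neighbours in $\Gamma[B]$. Independently place each vertex of $B$ in $Y$ with probability $\eta$, in $Z$ with probability $\eta$, and otherwise in neither. Let $Q=Q_0\setminus(Y\cup Z)$. Then with probability at least $\alpha/10$, the pair $(Y,Z)$ is balanced, $|Q|\ge\alpha|Q_0|/20$, and $L^H$ is a successful guess.
\end{lemma}

\begin{proof}
Since $W_G(x,D_k)=W_H(x,D_k)$, a colour that is more frequent in $H$ on $D_k\setminus R$ must occur in $W_G(x,D_k\cap R)$. So $|L^H_{x,k}|\le|D_k\cap R|$. By Hoeffding's inequality, with probability $1-e^{-\Omega(\sqrt n)}$ the pair $(Y,Z)$ is balanced and $L^H$ is a guess.

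Let $xy$ be an edge of $\Gamma[B]$ with $x\in Q_0$, and set $\chi=W_G(x,y)$. Let $P$ be the set of $y'\in D_{d(y)}$ for which $xy'$ has colour $\chi$ in $G$ but not in $H$, and define $P'$ with the graphs interchanged. Then $|P|=|P'|$, $y\in P$ and $x\notin P\cup P'$. The pair $(x,y)$ is a hit provided that $x\notin R$, $y\in Y$ and $|P\cap R|>|P'\cap R|$. Fix $y'\in P'$. By symmetry, with probability at least $1/2$ the set $R$ contains at least as many elements of $P\setminus\{y\}$ as of $P'\setminus\{y'\}$. Requiring also that $y'\notin R$, we see that $(x,y)$ is a hit with probability at least $\eta(1-2\eta)^2/2\ge0.4\eta$.

The expected number of hits is thus at least $0.4\alpha\eta|Q_0|n$. When $(Y,Z)$ is balanced there are at most $2\eta|Q_0|n$ hits. So with probability at least $\alpha/10$ the pair is balanced, $L^H$ is a guess, and there are at least $\alpha\eta|Q_0|n/10$ hits. As the hits lie in $Q\times Y$, this also gives $|Q|\ge\alpha|Q_0|/20$.
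\end{proof}

The last two lemmas give a short description of $H$ when $\Gamma$ is sparse. The first is proved in Section~\ref{sec:rank}.

\begin{lemma}\label{lem:rank}
With high probability $G\in\cG(n,1/2)$ has the following property. For every graph $H$ on $V$, if exactly $q$ vertices have degree at least $n/1000$ in $\Gamma$, then $\Delta$ has off-diagonal rank at most $21q$.
\end{lemma}

\begin{lemma}\label{lem:local}
For every $\eta\in(0,1/100]$ there exists $\eps>0$ such that the following holds. Let $G$ and $H$ be graphs on $V$, where $H$ satisfies Lemma~\ref{lem:typical}(iii). Suppose that $e(\Gamma)\le\eps n^2$ and that $\Delta$ has off-diagonal rank $t$ with $1\le t\le\eps n$. If $|R|\le4\eta n$, then $\Delta$ can be recovered from $R$ and $A[V\setminus R,V]$ with $9\eta tn$ bits of advice.
\end{lemma}

\begin{proof}
Call a piece of advice \emph{short} if it has at most $\psi(\eps)tn$ bits, where $\psi(\eps)\to0$ as $\eps\to0$. Call a vertex \emph{light} if its degree in $\Gamma$ is at most $\sqrt\eps n$. Choose a largest invertible submatrix $\Delta[I,J]$ (possibly empty) such that $I\cap J=\emptyset$ and all vertices of $I$ are light. Let $T$ consist of $I$, $J$ and the vertices that are not light. Then $|I|=|J|\le t$ and $|T|\le4\sqrt\eps n$.

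Short advice specifies the sets $I,J,T$ and the sparse rows $\Delta[I,V]$. By Fact~\ref{fact:schur}, short advice also specifies $\Delta[T,T]$. For $y\notin T$, the formula in Fact~\ref{fact:schur} gives $\Delta_{yz}$ for every $z\notin I\cup J\cup\{y\}$, and the entries with $z\in I$ are known by symmetry. So the whole row $\Delta[y,V]$ is determined by $\Delta[y,J]$. It remains to specify $\Delta[y,J]$ for $y\notin T$. For $y\in R$ we write it out, using at most $2t|R|\le8\eta tn$ bits in total.

Let $P=V\setminus(T\cup R)$, so that $|P|\ge0.95n$. For $y\in P$ the decoder knows $A[y,V]$, and so has a list of at most $2^t$ \emph{candidates} $b\in\{0,1\}^V$ for the row $A'[y,V]$. Say that $x\in P$ \emph{rejects} $b$ if $\ip{A'[x,V]}{b}\ne c_G(x,y)$. The true row is rejected by at most $\sqrt\eps n+1\le|P|/100$ vertices. By Lemma~\ref{lem:typical}(iii), every other candidate is rejected by at least $n/3-0.05n-0.01n\ge|P|/4$ vertices.

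Sample $\ell=\lceil40(t+\log(1/\eps))\rceil$ vertices independently from $P$. For each $y\in P$, Hoeffding's inequality shows that the true row is the only candidate with at most $\ell/8$ rejections from the sample, except with probability at most $2^te^{-\ell/40}\le\eps$. Fix a sample that fails for at most $\eps n$ vertices $y$. Short advice specifies the sample, the set of failures, and $\Delta[x,J]$ for every $x$ in either set. The decoder can now count rejections and find all the other rows. For small $\eps$, the short advice has total length at most $\eta tn$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:profiles}]
Given $G$, choose $H$ uniformly among the graphs on $V$ in which every vertex has the same profile as in $G$. Then $H$ is also distributed as $\cG(n,1/2)$. If $G$ is not the only such graph, then $H\ne G$ with conditional probability at least $1/2$. So it suffices to prove that $\bP(H\ne G)=o(1)$.

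We first show that, for every fixed $\eps\in(0,1)$,
\begin{equation}\label{eq:close}
\bP\bigl(e(\Gamma)\ge\eps n^2\bigr)=o(1).
\end{equation}
Let $\alpha=\eta_0^2\eps/5$, and take $\eta,\beta$ from Lemma~\ref{lem:guess} with $K=1$. We may assume that $G$ satisfies Lemma~\ref{lem:typical}, and that $H$ satisfies Lemma~\ref{lem:rows} with $\eps'=\alpha\beta\eta/60$ in place of $\eps$.

Suppose that $e(\Gamma)\ge\eps n^2$. By choosing each degree class independently with probability $\eta_0/2$, we find a union $B$ of degree classes with $|B|\le\eta_0n$ and $e(\Gamma[B])\ge\alpha n^2$. At least $\alpha n$ vertices have degree at least $\alpha n$ in $\Gamma[B]$; let $Q_0$ consist of $\lfloor\beta n\rfloor$ of them. Lemma~\ref{lem:sample} gives disjoint $Q,Y,Z\subseteq B$, with $(Y,Z)$ balanced and $\alpha\beta n/30\le|Q|\le\beta n$, for which $L^H$ is a successful guess.

Now $L^H$ can be recovered from $Q,Y,Z$ and $G^-$ with $\eps'n^2+O(n\log n)$ bits of advice. Indeed, let the advice specify the degrees and $B$. For $x\notin R=Y\cup Z$ and $D_k\cap B=\emptyset$, the multiset $W_H(x,D_k)=W_G(x,D_k)$ can be computed from $G^-$. Lemma~\ref{lem:rows} then gives $A'[B\setminus R,V]$, and hence $L^H$. For each fixed $(Q,Y,Z)$, running over all advice strings and discarding the outputs that are not guesses defines a collection of at most $2^{\eta|Q|n}$ guesses, depending only on $G^-$. By Lemma~\ref{lem:guess}, the probability that any of these collections contains a successful guess is at most $4^n\exp(-\alpha\beta n^{3/2}/30)$. This proves \eqref{eq:close}.

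For the second application, let $\alpha=1/1000$ and take $\eta,\beta$ from Lemma~\ref{lem:guess} with $K=4000/\alpha$. Choose $Y,Z$ as in Lemma~\ref{lem:sample} with $B=V$, independently of $(G,H)$. For each $Q$ disjoint from $R=Y\cup Z$, run the decoder of Lemma~\ref{lem:local} on every advice string of length at most $3780\eta|Q|n/\alpha$, and form $L^H$ from each output. Keeping only those that are guesses, we obtain a collection of at most $2^{K\eta|Q|n}$ guesses determined by $Q,Y,Z$ and $G^-$. Let $\mathcal X$ be the event that $(Y,Z)$ is balanced and, for some $Q$ with $1\le|Q|\le\beta n$, this collection contains a successful guess. By Lemma~\ref{lem:guess},
\[
\bP(\mathcal X)\le\sum_{q\ge1}n^qe^{-q\sqrt n}=o(1).
\]

Let $\eps$ be a sufficiently small constant. Fix a pair $H\ne G$ such that both graphs satisfy Lemma~\ref{lem:typical}, $G$ satisfies Lemma~\ref{lem:rank}, and $e(\Gamma)\le\eps n^2$. Let $Q_0$ be the set of vertices of degree at least $\alpha n$ in $\Gamma$, and let $t$ be the off-diagonal rank of $\Delta$. Then $1\le t\le21|Q_0|$ and $|Q_0|\le2\eps n/\alpha\le\beta n$, so Lemmas~\ref{lem:sample} and~\ref{lem:local} both apply. When the conclusion of Lemma~\ref{lem:sample} holds, we have $9\eta tn\le3780\eta|Q|n/\alpha$, and so $\mathcal X$ occurs. Together with \eqref{eq:close}, this gives
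\[
\bP(\mathcal X)\ge\frac{\alpha}{10}\bigl(\bP(H\ne G)-o(1)\bigr).
\]
Hence $\bP(H\ne G)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
A graph with the same multiset of profiles as $G$ can be relabelled so that the profiles agree vertex by vertex. So the upper bound follows from Theorem~\ref{thm:profiles} and Lemma~\ref{lem:logic}. If $D_\#(G)\le2$, then $G$ is determined up to isomorphism by its degree sequence, and at most $n^nn!$ graphs on $V$ have this property.
\end{proof}

\section{Recovering rows with advice}\label{sec:rows}

In this section we prove Lemma~\ref{lem:rows}. To avoid conditioning on the degrees, we work with an arbitrary fixed partition of $V$, and prove bounds strong enough for a union bound over all partitions.

A \emph{scheme} consists of disjoint sets $S,V_1,\dots,V_h\subseteq V$ and a partition $S=F\cup U$. We think of the rows in $F$ as already found and those in $U$ as unknown. Set
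\[
R_i=V\setminus(S\cup V_1\cup\dots\cup V_i),\qquad m_i=|R_i|,\qquad \Lambda_i=|V_i|\sqrt{\frac{2}{\pi m_i}},
\]
and let $N_i=(W(x,V_i))_{x\in S}$. The scheme is \emph{$\gamma$-admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\gamma\sqrt n\le|V_i|\le\sqrt n$ and $m_i\ge\gamma n$ for every $i$,
\item $|S|\log(1/\Lambda_i)\ge m_i\log2$ for every $i$, and
\item $|S|\sum_i|V_i|\log(e/\Lambda_i)\ge0.35n^2$.
\end{enumerate}
An admissible scheme always allows some progress.

\begin{lemma}\label{lem:step}
For all $\gamma,\eps\in(0,1)$ there exists $\delta>0$ such that, for every $\zeta\in(0,1)$, the following holds with high probability for $G\in\cG(n,1/2)$. For every $\gamma$-admissible scheme with $|U|\ge\eps n$, there is a set $C\subseteq U$ with $|C|\ge\delta n/2$ such that $C$ and $A[C,R_h]$ can be recovered with $\zeta n^2$ bits of advice from the scheme, $A[F,V]$ and $N_1,\dots,N_h$.
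\end{lemma}

We first deduce Lemma~\ref{lem:rows}. This is where the numerical value of the information is computed.

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
Let $\varphi$ be the standard normal density, and put
\[
r(z)=2\int_z^\infty\varphi,\qquad \Lambda(z)=2\varphi(z)\sqrt{\frac2{\pi r(z)}}=\frac{2e^{-z^2/2}}{\pi\sqrt{r(z)}}.
\]
Let $r_0=r(1)=0.3173\ldots$ and $s_0=1-r_0$. The standard bound $r(z)\ge2z\varphi(z)/(1+z^2)$ shows that $(\log\Lambda)'=-z+\varphi/r\le0$ for $z\ge1$. As $\Lambda(1)=0.6854\ldots$, we have
\begin{equation}\label{eq:num1}
s_0\log(1/\Lambda(z))>0.25>0.22>r(z)\log2\qquad\text{for all }z\ge1.
\end{equation}
Also $\int_1^\infty z^2\varphi=\varphi(1)+r_0/2$ and $\int_1^\infty\varphi\log r=(r_0\log r_0-r_0)/2$, so
\begin{equation}\label{eq:num2}
s_0\int_1^\infty2\varphi(z)\log\frac e{\Lambda(z)}\,dz=s_0\Bigl(r_0\bigl(1+\log\tfrac\pi2+\tfrac12\log r_0\bigr)+\varphi(1)\Bigr)=0.3553\ldots.
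\end{equation}
Fix $z^*$ such that the left-hand side exceeds $0.354$ when the integral is cut off at $z^*$.

Assume that $G$ satisfies Lemma~\ref{lem:typical}. Write $z_k=|2k-n|/\sqrt n$, and let $S_0$ be the union of the classes $D_k$ with $z_k<1$. Call $D_k$ \emph{ordinary} if $1\le z_k\le z^*$ and $\bigl||D_k|-\E|D_k|\bigr|\le n^{0.4}$. By the local limit theorem, an ordinary class has $(2\varphi(z_k)+o(1))\sqrt n$ vertices. By Lemma~\ref{lem:typical}(i) and (ii), the other classes with $1\le z_k\le z^*$ contain $o(n)$ vertices, and $|S_0|=(s_0+o(1))n$.

Consider a scheme in which $|S\triangle S_0|\le3\eta_0n$, and $V_1,\dots,V_h$ are the ordinary classes in increasing order of $z_k$, with some classes of total size at most $3\eta_0n$ left out. If $V_i=D_k$, then $m_i=(r(z_k)+O(\eta_0))n$. By \eqref{eq:num1} and \eqref{eq:num2}, there are absolute constants $\gamma,\eta_0\in(0,1/10)$ such that every such scheme is $\gamma$-admissible.

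Given $B$ and $R$, we recover all the rows indexed by $S^*=(S_0\cup B)\setminus R$. We proceed in rounds, keeping track of which entries are known. At the start of a round, the advice completes every row that has at most $\eps n$ unknown entries. Let $U^*$ be the set of rows that are still incomplete. If $|U^*|\le\eps n$, the advice supplies these rows and we stop.

Otherwise, choose each degree class independently with probability $\eta_0$. By Hoeffding's inequality, we find a union $B'$ of classes such that $|B'|\le2\eta_0n$, $|U^*\setminus B'|\ge\eps n/2$, and each row in $U^*$ has at least $\eta_0\eps n/2$ unknown entries in the columns $B'$. The advice specifies $B'$. Take $S=S^*\setminus B'$ and $U=U^*\setminus B'$, and let the $V_i$ be the ordinary classes disjoint from $B\cup B'$. This scheme is $\gamma$-admissible, the decoder knows $A[F,V]$ and every $N_i$, and $B'\subseteq R_h$. So Lemma~\ref{lem:step}, applied with $\eps/2$, reveals at least $\delta\eta_0\eps n^2/4$ new entries.

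There are at most $4/(\delta\eta_0\eps)$ such rounds, and $\delta$ does not depend on $\zeta$. Taking $\zeta$ small, the total advice is at most $3\eps n^2$ bits. Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

The proof of Lemma~\ref{lem:step} exposes the vertices of each $V_i$ one at a time, so that the multisets $W(x,V_i)$ are gradually used up. This produces the factor $e$ in (A3), as in the entropy arguments of Radhakrishnan \cite{Rad} and of Linial and Luria \cite{LL}. The final decoding step is a form of the random coin-weighing argument of Erd\H os and R\'enyi \cite{ER}.

We need one more estimate, which is proved in Section~\ref{sec:cover}. For a matrix $X$ with $m$ columns, let $\rho(X)=\max_v\bP(Xa=v)$, where $a$ is uniform in $\{0,1\}^m$. A matrix with no rows has $\rho=1$. Set $t_0=\lceil12n/\log n\rceil$.

\begin{lemma}\label{lem:cover}
Fix $\gamma,\sigma\in(0,1)$. With high probability $G\in\cG(n,1/2)$ has the following property. For all disjoint $S',J,R\subseteq V$ with $\sigma\sqrt n\le|J|\le\sqrt n$ and $|R|\ge\gamma n$, and all $\chi\in\{0,1\}^{S'}$,
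\begin{equation}\label{eq:cover}
\sum_f\prod_{y\in J}\rho\bigl(A[f^{-1}(y),R]\bigr)\le e^{\sigma n}\left(|J|\sqrt{\frac2{\pi|R|}}\right)^{|S'|}.
\end{equation}
Here the sum is over the maps $f\colon S'\to J$ such that $A_{x,f(x)}=\chi_x$ for all $x$ and $|f^{-1}(y)|\le t_0$ for all $y$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Choose $\sigma\in(0,1)$, then an integer $\ell$, and then $\delta>0$, so that
\begin{equation}\label{eq:consts}
5\sigma+\frac\sigma\gamma\log\frac{2e}\sigma\le0.002\eps,\qquad 2^{-\ell\gamma}\le\frac\sigma4,\qquad\Bigl(\frac2\sigma\Bigr)^{\ell\delta}\le e^\sigma.
\end{equation}
An admissible scheme has $h\le\sqrt n/\gamma$, so there are at most $n^n$ of them. Fix one with $|U|\ge\eps n$. In what follows the scheme is fixed and $G$ is a uniformly random graph.

Let $\cT$ be the event that \eqref{eq:cover} holds whenever $S'\subseteq S$, and that $A[S,V]u$ has fewer than $t_0$ zero entries for every $u\in\{0,\pm1\}^V$ with at least $n^{0.9}$ non-zero entries. This event depends only on $A[S,V]$. By Lemmas~\ref{lem:typical} and~\ref{lem:cover}, with high probability it holds for all schemes at once.

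Call the vertices of $V_1\cup\dots\cup V_h$ \emph{active}, and put $\theta=|U|/|S|\ge\eps$. For $y\in V_i$, define
\[
J_y=\{y'\in V_i:y'\ge y\},\qquad\lambda_y=|J_y|\sqrt{\frac2{\pi m_i}},\qquad g_y=|U|\log\frac1{\lambda_y}+(1-\theta)m_i\log2.
\]
By (A2), we have $\lambda_y<1$ and
\begin{equation}\label{eq:g}
\max\bigl\{\lambda_y^{|S|},\,2^{-m_i}\lambda_y^{|U|}\bigr\}\le e^{-g_y}.
\end{equation}
Call $y$ \emph{late} if $|J_y|<\sigma\sqrt n$. If $y$ is not late, then $\lambda_y\ge\sigma/2$ and $g_y=O(n)$.

For $y\in V_i$, let $w_y=(W(x,y))_{x\in S}$. Let $\mathcal F_i=(A[F,V],N_1,\dots,N_{i-1})$, and let $\nu_y$ be the conditional distribution of $w_y$ given $\mathcal F_i$ and $(w_{y'})_{y'\in V_i\setminus J_y}$. We say that a vector of colours $v=(v_x)_{x\in S}$ is
\begin{itemize}
\item \emph{covered} at $y$ if $v_x\in W(x,J_y)$ for every $x\in S$, and
\item \emph{cheap} at $y$ if there is $C\subseteq U$ with $|C|\ge\delta n$ and $\nu_y(\{v':v'|_C=v|_C\})\ge(\sigma/8)^n$.
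\end{itemize}
The vector $w_y$ is always covered at $y$. We call the vertex $y$ \emph{cheap} if $w_y$ is cheap at $y$. Let $\cE_y$ be the set of vectors that are covered but not cheap at $y$. Set $\omega_y=1$ if $y$ is cheap, and $\omega_y=\nu_y(\cE_y)$ otherwise.

Finally, let $P_i$ be the conditional probability, given $\mathcal F_i$, of the value that $N_i$ actually takes. Let $p_y$ be the conditional probability that $y$ is cheap, given all the edges except those between $y$ and $R_i$. We use three claims, whose proofs follow this one.

\begin{claim}\label{cl:A}
With probability $1-o(n^{-n})$, we have $P_i\le\exp(n^{1.2})\prod_{y\in V_i}\omega_y$ for every $i$.
\end{claim}

\begin{claim}\label{cl:B}
With probability $1-o(n^{-n})$, either $\cT$ fails, or $\nu_y(\cE_y)\le e^{5\sigma n-g_y}$ for all but $n^{0.6}$ of the active vertices $y$ that are not late.
\end{claim}

\begin{claim}\label{cl:C}
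With probability $1-o(n^{-n})$, fewer than $n^{0.9}$ cheap vertices $y$ have $p_y<e^{-\sqrt n}$.
\end{claim}

By a union bound, we may assume that $\cT$ and the conclusions of the three claims hold for every scheme under consideration. We first show that many vertices are cheap.

Let $M=\sum_i|V_i|m_i$. Given $A[F,V]$, the sequence $N_1,\dots,N_h$ is a function of
\[
b=\binom{|U|}2+|U|(n-|S|)+M+\sum_i\binom{|V_i|}2
\]
uniformly random bits. Hence $\prod_iP_i\ge2^{-b}$. Since $\binom{|S|}2+|S|(n-|S|)+M\le\binom n2$, we have
\[
b\le\theta\binom n2+(1-\theta)M+o(n^2).
\]
By Stirling's formula, $\sum_{y\in V_i}\log(1/\lambda_y)=|V_i|\log(e/\Lambda_i)-O(\log n)$. Using (A3) and $\frac12\log2<0.3466$, we obtain
\begin{equation}\label{eq:surplus}
\sum_{y\text{ active}}g_y\ge0.35\theta n^2+(1-\theta)M\log2-o(n^2)\ge b\log2+0.003\eps n^2.
\end{equation}
By \eqref{eq:g} we have $g_y\le n\log(2\sqrt n/|J_y|)$, so the late vertices contribute at most $(\sigma/\gamma)\log(2e/\sigma)n^2$ to this sum. If fewer than $n^{0.9}$ vertices were cheap, then Claims~\ref{cl:A} and~\ref{cl:B} and \eqref{eq:consts} would give
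\[
b\log2\ge\sum_i\log\frac1{P_i}\ge\sum_{y\text{ active}}\log\frac1{\omega_y}-o(n^2)\ge\sum_{y\text{ active}}g_y-0.002\eps n^2-o(n^2),
\]
contradicting \eqref{eq:surplus}. By Claim~\ref{cl:C}, there are therefore $i$ and $y\in V_i$ with $p_y\ge e^{-\sqrt n}$.

We use this vertex to recover rows. Write $X_x=A[x,R_i]$, and let $\mu_x$ be the number of common neighbours of $x$ and $y$ outside $R_i$. If we replace $A[y,R_i]$ by a vector $a$, then $\nu_y$ is unchanged and $w_y$ becomes
\[
w(a)=\bigl(A_{xy},\,\mu_x+\ip{X_x}{a}\bigr)_{x\in S}.
\]
Let $\cA$ be the set of $a$ for which $w(a)$ is cheap at $y$, so that $|\cA|\ge2^{m_i}e^{-\sqrt n}$. For each $a\in\cA$, fix a set $C_a$ witnessing this.

With $O(n^{3/2}\log n)$ bits, the advice specifies $y$, the numbers $\mu_x$, and the vectors $w_{y'}$ for $y'\in V_i\setminus J_y$. The decoder now knows $\nu_y$. For any $a\in\cA$, a further $O(n)$ bits specify $a$, $C_a$ and $w(a)|_{C_a}$, because at most $(8/\sigma)^n$ restrictions to $C_a$ have probability at least $(\sigma/8)^n$. These bits reveal $\ip{X_x}{a}$ for every $x\in C_a$.

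Let $\cA_x=\{a\in\cA:x\in C_a\}$, and let $C$ be the set of $x\in U$ with $|\cA_x|\ge\delta|\cA|/2$. By averaging, $|C|\ge\delta n/2$. For $x\in C$, partition $\cA_x$ according to the pair $(|a|,\ip{X_x}{a})$. The parts of size less than $n^{-3}|\cA_x|$ together make up a fraction $O(1/n)$ of $\cA_x$. Each other part has size $2^{m_i-o(n)}$, and we apply Lemma~\ref{lem:RY} to it with parameter $\zeta/6$. It follows that, outside an exceptional set of at most $(n+1)^22^{\zeta n/2}$ vectors $\xi\in\{0,1\}^{R_i}$,
\[
\bP_{a\in\cA_x}\bigl(\ip{\xi}{a}=\ip{X_x}{a}\bigr)\le n^{-1/3}.
\]

Now sample $t=\lceil n/\sqrt{\log n}\rceil$ vectors independently from $\cA$. With high probability, at least $\delta t/4$ of them lie in $\cA_x$ for every $x\in C$. Given this, the probability that for some $x\in C$ a non-exceptional $\xi$ has the same inner products as $X_x$ with all the samples in $\cA_x$ is at most $n2^nn^{-\delta t/12}=o(1)$. Fix a sample for which this does not happen, and describe its members as above using $O(tn)=o(n^2)$ bits. The decoder is left with at most $(n+1)^22^{\zeta n/2}$ possibilities for each $X_x$ with $x\in C$. So $C$ and $A[C,R_i]$ can be specified with $\zeta n^2/2+o(n^2)$ bits in total. As $R_h\subseteq R_i$, this proves the lemma.
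\end{proof}

We now return to the three claims.

\begin{proof}[Proof of Claim~\ref{cl:A}]
Fix $i$ and values of $\mathcal F_i$ and $N_i$. The multiset $W(x,J_y)$ is obtained from $N_i$ by deleting the colours of the earlier vertices of $V_i$. So $\nu_y$ and $\cE_y$ are determined by the vectors $w_{y'}$ with $y'\in V_i\setminus J_y$. Given these, summing separately over the values of $w_y$ inside and outside $\cE_y$ shows that $\sum_{w_y}\nu_y(w_y)/\omega_y\le2$. A sequence $(w_y)_{y\in V_i}$ consistent with $N_i$ has conditional probability $P_i^{-1}\prod_y\nu_y(w_y)$. Summing over these sequences, starting with the last vertex, gives
\[
\E\Bigl[P_i\prod_{y\in V_i}\omega_y^{-1}\Bigm|\mathcal F_i,N_i\Bigr]=\sum_{(w_y)}\prod_{y\in V_i}\frac{\nu_y(w_y)}{\omega_y}\le2^{|V_i|}.
\]
By Markov's inequality, the claim fails with probability at most $h2^{\sqrt n}\exp(-n^{1.2})$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:B}]
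Fix a vertex $y\in V_i$ that is not late. Condition on all the edges except those between $J_y$ and $R_i$, and suppose that $\cT$ holds. This fixes $\nu_y$, while the vectors $a_{y'}=A[y',R_i]$ for $y'\in J_y$ are independent and uniform. Each $w_{y'}$ is a function of $a_{y'}$ alone: its adjacency coordinates are fixed, and its codegree coordinates are $A[S,R_i]a_{y'}$ plus a fixed vector.

For a vector $v$ and $y'\in J_y$, let $C_{y'}(v)\subseteq S$ be the set on which $v$ and $w_{y'}$ agree. Let $\cE'$ be the set of $v\in\cE_y$ with $|C_{y'}(v)\cap U|\ge\delta n$ for some $y'\in J_y$. For given $y'$ and $C\subseteq U$ with $|C|\ge\delta n$, the vectors that agree with $w_{y'}$ on $C$ are either all cheap or have total measure less than $(\sigma/8)^n$. Hence we always have
\begin{equation}\label{eq:Eprime}
\nu_y(\cE')\le n2^n(\sigma/8)^n\le(\sigma/2)^n\le\lambda_y^{|S|}\le e^{-g_y}.
\end{equation}

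Next fix $v$; we bound the probability that $v\in\cE_y\setminus\cE'$. Call $y'$ \emph{big} if $|C_{y'}(v)|>t_0$. By $\cT$, two values of $a_{y'}$ that give agreement with $v$ on the same $t_0$ coordinates differ in fewer than $n^{0.9}$ places. There are $e^{o(n)}$ choices of $t_0$ coordinates, so each $y'$ is big with probability at most $2^{-m_i}e^{o(n)}$. We distinguish three cases.

Suppose first that no vertex is big. Since $v$ is covered, there is a map $f\colon S\to J_y$ with $x\in C_{f(x)}(v)$ for all $x$. This is one of the maps in \eqref{eq:cover}, with $\chi$ the adjacency part of $v$. For a given $f$, the event prescribes each of the independent vectors $A[f^{-1}(y'),R_i]a_{y'}$. So this case has probability at most $e^{\sigma n}\lambda_y^{|S|}$.

Suppose next that between $1$ and $\ell$ vertices are big. Choose these vertices and expose their vectors $a_{y'}$. As $v\notin\cE'$, their agreement sets miss a set $S'\subseteq U$ with $|S'|\ge|U|-\ell\delta n$. This set must be covered by the agreement sets of the other vertices. Applying \eqref{eq:cover} to $S'$, and then \eqref{eq:consts}, this case has probability at most
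\[
e^{o(n)}2^{-m_i}e^{\sigma n}\lambda_y^{|U|-\ell\delta n}\le e^{2\sigma n+o(n)}2^{-m_i}\lambda_y^{|U|}.
\]

Finally, the probability that more than $\ell$ vertices are big is at most $e^{o(n)}2^{-\ell m_i}\le(\sigma/2)^n\le\lambda_y^{|S|}$.

By \eqref{eq:g}, the three cases give $\E\,\nu_y(\cE_y\setminus\cE')\le e^{3\sigma n-g_y}$. By Markov's inequality and \eqref{eq:Eprime}, we have $\nu_y(\cE_y)\le e^{5\sigma n-g_y}$ except with probability at most $e^{-\sigma n}$.

Call $i$ \emph{bad} if $\cT$ holds and this bound fails for some $y\in V_i$ that is not late. Whether $i$ is bad is determined by the rows indexed by $S\cup V_1\cup\dots\cup V_i$. Given the rows indexed by $S\cup V_1\cup\dots\cup V_{i-1}$, it has probability at most $ne^{-\sigma n}$. So the probability of having at least $n^{0.1}$ bad indices is at most $2^h(ne^{-\sigma n})^{n^{0.1}}=o(n^{-n})$. Each bad index accounts for at most $\sqrt n$ vertices.
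\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:C}]
Expose the rows indexed by $S$. Then, for each $i$ in turn, expose the edges inside $V_i$, followed by the vectors $A[y,R_i]$ in increasing order of $y\in V_i$. The value $p_y$ is known just before $A[y,R_i]$ is exposed, and whether $y$ is cheap is known just after. So the probability that $s$ given vertices are all cheap and have $p_y<e^{-\sqrt n}$ is at most $e^{-s\sqrt n}$. The claim therefore fails with probability at most $2^n\exp(-n^{1.4})$.
\end{proof}

\section{Non-reconstructibility for small \texorpdfstring{$p$}{p}}\label{sec:small}

When $p$ is small, there are too few typical systems of profiles to distinguish the typical graphs. A similar count of typical degree multisets is used in \cite{JKRS} to prove non-reconstructibility from balls of radius $3$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Fix $p\in(0,1/2)$. With high probability, no two vertices have the same multiset of neighbours' degrees \cite{CP}. Each vertex is then singled out by a formula of depth $2$, and two more quantifiers specify all the adjacencies. So $D_\#(G)\le4$.

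For the lower bound, give a triple $(k,e,c)$ the \emph{cost}
\[
\kappa(k,c)=1+\Bigl(\frac{k-np}{\sqrt{np}}\Bigr)^4+\Bigl(\frac{c-np^2}{p\sqrt n}\Bigr)^4.
\]
For $x\ne y$, the random variable $\kappa(d(y),c(x,y))$ has mean at most $7+o(1)$ and bounded second moment. For two disjoint pairs, these variables become independent if we ignore the four possible edges between the pairs, and doing so changes each by $o(1)$ in $L^2$. By Chebyshev's inequality, with high probability the total cost over all ordered pairs $x\ne y$ is at most $8n^2$. Call a graph \emph{typical} if this holds and it has at least $pn^2/3$ edges.

The profiles are determined by the array that records, for each $x$ and each triple, the number of $y\ne x$ giving that triple. The number of arrays of non-negative integers with total cost at most $8n^2$ is at most
\[
e^{8pn^2}\prod_{k,c\in\mathbb Z}\bigl(1-e^{-p\kappa(k,c)}\bigr)^{-2n}.
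\]
Comparing with an integral, and then rescaling both variables by $p^{1/4}$, we have
\[
\sum_{k,c}-\log\bigl(1-e^{-p\kappa(k,c)}\bigr)=(1+o(1))np^{3/2}\iint-\log\bigl(1-e^{-p(1+s^4+t^4)}\bigr)\,ds\,dt\le2Ipn,
\]
where $I=\iint-\log(1-e^{-s^4-t^4})\,ds\,dt<\infty$. So typical graphs give at most $e^{Cpn^2}$ arrays, where $C=8+4I$ does not depend on $p$.

By Lemma~\ref{lem:logic}, at most $n!\,e^{Cpn^2}$ typical graphs have $D_\#\le3$. Each occurs with probability at most $p^{pn^2/3}$. If $p<e^{-3C}$, their total probability is $o(1)$.
\end{proof}

\section{Properties of random graphs and matrices}\label{sec:props}

Four lemmas are still unproved. We treat Lemmas~\ref{lem:typical}, \ref{lem:cover}, \ref{lem:guess} and~\ref{lem:rank} in this order.

\subsection{Degree classes and linear combinations of columns}\label{sec:typical}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
(i) Let $s=\lceil3\sqrt n\rceil$. Given the edges inside a set of $s$ vertices, their degrees are independent, and each takes any given value with probability at most $(n-s)^{-1/2}$. So the probability that some class has at least $s$ vertices is at most $n\binom ns(n-s)^{-s/2}\le n(e/3+o(1))^s=o(1)$.

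(ii) Let $b_k=\bP(\Bin(n-2,1/2)=k)$. The events that two given vertices have degree $k$ have covariance $(b_k-b_{k-1})^2/4$. Since $\max_k|b_k-b_{k-1}|=O(1/n)$ and $\sum_k|b_k-b_{k-1}|=O(n^{-1/2})$, we get $\sum_k\Var|D_k|=O(n)$. By Chebyshev's inequality, the expected number of exceptional $k$ is $O(n^{0.2})$, and we apply Markov's inequality.

(iii) There are $e^{o(n)}$ vectors $u$ with fewer than $n^{0.9}$ non-zero entries. For each non-zero one, the entries $(Au)_x$ with $u_x=0$ are independent, and each is non-zero with probability at least $1/2$. Hoeffding's inequality and a union bound deal with these vectors.

For any other $u$, fix a set $J$ of $\lceil n^{0.9}\rceil$ vertices in its support, and expose all the edges except those between $J$ and $V\setminus J$. The entries $(Au)_x$ with $x\notin J$ are now independent, and by Fact~\ref{fact:LO} each vanishes with probability at most $n^{-0.45}$. So at least $10n/\log n$ of them vanish with probability at most $2^ne^{-4.5n}=o(3^{-n})$. A union bound over $u$ finishes the proof.
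\end{proof}

\subsection{Covering a vector of colours}\label{sec:cover}

Lemma~\ref{lem:cover} needs a bound on $\rho$ with the correct constant. We obtain it by the Fourier method of Hal\'asz \cite{Hal}, splitting the columns into blocks and applying H\"older's inequality as in Ferber, Jain and Zhao \cite{FJZ}. We write $\|\cdot\|_s$ for the $L^s$ norm of a random variable.

\begin{lemma}\label{lem:moment}
For every $\eps>0$ and every even $s\ge2$ there exists $c_0>0$ such that the following holds for large $m$ and all $t\ge0$. If $X$ is uniform in $\{0,1\}^{t\times m}$, then
\[
\|\rho(X)\|_s\le\Bigl((1+\eps)\sqrt{\frac8{\pi m}}\Bigr)^t+e^{-c_0m}.
\]
\end{lemma}

\begin{proof}
Let $X^1,\dots,X^m$ be the columns of $X$. Fourier inversion gives
\[
\rho(X)\le\int_{[0,1]^t}\prod_{z=1}^m\bigl|\cos\pi\ip{\xi}{X^z}\bigr|\,d\xi.
\]
Take $s$ disjoint blocks of $\ell=\lfloor m/s\rfloor$ columns. By H\"older's inequality and the independence of the blocks,
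\[
\|\rho(X)\|_s\le\E\int_{[0,1]^t}\prod_{z=1}^\ell\cos^s\bigl(\pi\ip{\xi}{X^z}\bigr)\,d\xi.
\]
Let $j_1,\dots,j_\ell$ be independent copies of $\Bin(s,1/2)-s/2$. Since $\cos^s(\pi u)=\E e^{2\pi ij_1u}$, the right-hand side equals $\bP(\sum_zj_zX^z=0)$. The rows of $X$ are independent, so this is $\E\,q(j)^t$, where
\[
q(j)=\bP_{a\in\{0,1\}^\ell}\bigl(\ip ja=0\bigr)\le\int_{-1/2}^{1/2}\prod_z|\cos(\pi j_zu)|\,du.
\]

With probability $1-e^{-\Omega(m)}$, we have $\sum_zj_z^2\ge(1+\eps/2)^{-2}m/4$ and $\Omega(m)$ of the $j_z$ are equal to $1$. In this case the range $|u|\ge1/s$ contributes $e^{-\Omega(m)}$ to the integral. For $|u|\le1/s$ we have $|\pi j_zu|\le\pi/2$, and so $|\cos(\pi j_zu)|\le\exp(-\pi^2j_z^2u^2/2)$. Hence
\[
q(j)\le\sqrt{\frac{2}{\pi\sum_zj_z^2}}+e^{-\Omega(m)}\le(1+\eps)\sqrt{\frac8{\pi m}}.
\]
In the remaining case we use $q(j)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
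Fix $S',J,R,\chi$ and an even integer $s\ge4/\sigma$. Let $\Pi$ be the left-hand side of \eqref{eq:cover}, and put
\[
\lambda=|J|\sqrt{2/(\pi|R|)},\qquad\rho_1=(1+\sigma/4)\sqrt{8/(\pi|R|)}.
\]
For $x\in S'$, let $n_x$ be the number of $y\in J$ with $A_{xy}=\chi_x$, and let $\tau_x=\rho_1\max\{n_x,|J|/2\}$. Note that $\tau_x\ge\sigma/2$.

Condition on $A[S',J]$. For each $f$, the matrices $A[f^{-1}(y),R]$ are independent and uniform. By Minkowski's inequality and Lemma~\ref{lem:moment}, the conditional $L^s$ norm of $\Pi$ is at most
\[
\sum_f\prod_{y\in J}\bigl(\rho_1^{|f^{-1}(y)|}+e^{-c_0\gamma n}\bigr).
\]
Expand the product. We first choose the vertices $y$ that contribute the second term, together with their fibres. Each remaining $x\in S'$ then contributes a factor of at most $n_x\rho_1\le\tau_x$. So the expression is at most
\[
\Bigl(1+e^{-c_0\gamma n}\sum_{t\le t_0}\binom nt\Bigl(\frac2\sigma\Bigr)^t\Bigr)^{|J|}\prod_{x\in S'}\tau_x\le2\prod_{x\in S'}\tau_x,
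\]
as $t_0=o(n)$. The $n_x$ are independent $\Bin(|J|,1/2)$ variables, so the $\tau_x$ are independent with $\|\tau_x\|_s=(1+\sigma/4+o(1))\lambda$. It follows that $\|\Pi\|_s\le e^{\sigma n/2}\lambda^{|S'|}$. By Markov's inequality, \eqref{eq:cover} fails with probability at most $e^{-s\sigma n/2}\le e^{-2n}$. There are at most $5^n$ choices of $(S',J,R,\chi)$, and $5<e^2$.
\end{proof}

\subsection{Guessing codegrees}\label{sec:guess}

We first consider a single vertex $y$. The next lemma is a list-recovery property of a random matrix. As in the argument of Zyablov and Pinsker for random linear codes \cite{ZP}, the idea is that a large set of solutions contains many tuples which behave almost independently.

\begin{lemma}\label{lem:list}
There is an absolute constant $C_0\ge1$ such that the following holds for every fixed $\kappa\in(0,1/C_0)$, all large $m$ and all $j\ge1$. Let $X_1,\dots,X_j$ be independent and uniform in $\{0,1\}^m$. With probability at least $1-\exp(-jm^{2/3})$, every family of sets $L_{i,w}\subseteq\mathbb Z$ of size at most $\kappa\sqrt m$ satisfies
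\[
\bP_{a\in\{0,1\}^m}\bigl(\ip{X_i}{a}\in L_{i,|a|}\text{ for all }i\in[j]\bigr)\le(C_0\kappa)^j+2^{-m/10}.
\]
\end{lemma}

\begin{proof}
Let $C$ be given by Lemma~\ref{lem:RY} with $\eps=1/5$, and set $C_0=8C$ and $t=\lceil m^{2/3}\rceil$. Say that $\xi\in\{0,1\}^m$ \emph{compresses} a tuple $(a_1,\dots,a_t)$ if the numbers $\ip{\xi}{a_1},\dots,\ip{\xi}{a_t}$ take at most $\kappa\sqrt m$ distinct values. Call a tuple \emph{generic} if it is compressed by at most a fraction $(2C\kappa)^t$ of all $\xi$.

Suppose that some family violates the bound. Then for some $w$, the set $\cA$ of solutions $a$ of weight $w$ satisfies
\[
|\cA|>(C_0\kappa)^j\binom mw+\frac{2^{0.9m}}{m+1}.
\]
By Lemma~\ref{lem:RY} and a union bound over the possible sets of values, a uniform $\xi$ compresses a uniform tuple from $\cA^t$ with probability at most
\[
2^{-0.4m}+(m+2)^{\kappa\sqrt m}(C\kappa)^t\le\tfrac12(2C\kappa)^t.
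\]
So at least half of the tuples in $\cA^t$ are generic. Every $X_i$ compresses every tuple in $\cA^t$.

Let $T_w$ be the number of generic tuples of vectors of weight $w$ that are compressed by all the $X_i$. We have shown that a violation forces $T_w\ge\frac12(C_0\kappa)^{jt}\binom mw^t$ for some $w$. But $\E T_w\le(2C\kappa)^{jt}\binom mw^t$. By Markov's inequality, a violation has probability at most $2(m+1)4^{-jt}\le\exp(-jm^{2/3})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
Put $\kappa=7\sqrt{2\eta/\alpha}$ and $\tau=4(C_0\kappa)^{\alpha/40}$. Choose $\eta\le1/100$ so small that $\tau^{\alpha/20}\le2^{-K-3}$. Then choose $\beta\le\alpha$ so small that $(C_0\kappa)^\beta\ge2^{-\alpha\eta/20}$. Let $q=|Q|$, $m=|Z|$ and $j=\lceil\alpha q/40\rceil$. The sets in a guess have size at most $\kappa\sqrt m$, and $(C_0\kappa)^j\ge2^{-m/10}$.

With probability at least $1-2^q\exp(-jm^{2/3})$, every $j$ rows of $A[Q,Z]$ satisfy the conclusion of Lemma~\ref{lem:list}. Condition on a graph $G^-$ for which this holds, and fix a guess. The vectors $a_y=A[y,Z]$ for $y\in Y$ are independent and uniform. For $x\in Q$, the numbers $d(y)-|a_y|$ and $c(x,y)-\ip{A[x,Z]}{a_y}$ are determined by $G^-$. So, independently for each $y$, the probability that $y$ lies in at least $j$ hits is at most
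\[
\binom qj\cdot2(C_0\kappa)^j\le\tau^q.
\]
The vertices $y$ lying in fewer than $j$ hits account for at most $2\eta n\cdot\alpha q/40$ hits. A successful guess therefore needs at least $\alpha\eta n/20$ vertices $y$ that each lie in at least $j$ hits. This has probability at most
\[
2^{2\eta n}\tau^{q\alpha\eta n/20}\le2^{-(K+1)\eta qn}.
\]
Summing over the collection, the probability in the lemma is at most $2^q\exp(-jm^{2/3})+2^{-\eta qn}\le e^{-q\sqrt n}$.
\end{proof}

\subsection{The rank of a perturbation}\label{sec:rank}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Given $H$, let $Q$ be the set of the $q$ vertices of degree at least $n/1000$ in $\Gamma$, and let $S=V\setminus Q$. Let $t$ be the off-diagonal rank of $\Delta[S,S]$. The off-diagonal rank of $\Delta$ is at most $t+q$, so it suffices to rule out $t>20q$. Note that every row indexed by $S$, both in $\Delta$ and in
\[
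M=(A+\Delta)^2-A^2=A\Delta+\Delta A+\Delta^2,
\]
has at most $n/1000$ non-zero entries off the diagonal.

Fix $q$ and $t>20q$. We take a union bound over $Q$ and the symmetric matrix $\Delta$. There are at most $e^{0.01n}$ vectors in $\{0,\pm1\}^V$ with at most $n/1000$ non-zero entries. So by Fact~\ref{fact:schur}, the number of choices is at most
\[
(n3^n)^q\bigl(ne^{0.01n}\bigr)^{2t}\le e^{0.09nt}.
\]

Fix one choice, and regard $M$ as a function of the random matrix $A$. Choose disjoint $I,J\subseteq S$ of size $t'=\lceil t/2\rceil$ with $\Delta[I,J]$ invertible. Let $X=V\setminus(I\cup J)$; since $t\le n/2$, we have $|X|\ge n/2-2$. Expose all the edges except those between $X$ and $J$. For $x\in X$, the vector $M[x,I]$ is $A[x,J]\Delta[J,I]$ plus a known vector. So the entries of $M[X,I]$ are affine functions of the unexposed edges whose linear parts are linearly independent.

For each $y\in I$, all but $n/1000$ entries of $M[X,y]$ must vanish. There are at most $e^{0.01nt'}$ ways to choose the exceptions. By Fact~\ref{fact:LO}, this event has probability at most
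\[
e^{0.01nt'}\,2^{-(|X|-n/1000)t'}\le e^{-0.33nt'}\le e^{-0.16nt}.
\]
The total failure probability is at most $\sum_{q=0}^n\sum_{t\ge1}e^{-0.07nt}=o(1)$.
\end{proof}

\end{document}
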